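\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{excont}{Example \ref{ex:run} (cont'd)}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}

\title{\LARGE\bf Bin Covering with Logarithmic Additive Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bin covering, the problem of dividing a list of items into as many groups of total size at least one as possible. We give a deterministic polynomial-time algorithm which covers $\OPT-O(\log\OPT)$ bins, and we obtain the same bound on the additive integrality gap of the configuration linear program. This matches the guarantee of Hoberg and Rothvoss for bin packing. The proof replaces any fractional covering or packing by a fractional solution of a polynomially larger problem with three objects per bin. As a consequence, the additive gaps of bin covering, bin packing, and $3$-partition agree up to constant factors and a polynomial change in the number of items. We also derive logarithmic bounds for bins of different sizes, for problems with costs and profits, and for maximin shares with boundedly many valuations.
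\end{abstract}

\section{Introduction}

Bin covering and bin packing differ only in the direction of one inequality, but much more is known about packing. Karmarkar and Karp showed how to pack a list of items into $\OPT+O(\log^2\OPT)$ bins in polynomial time \cite{kk}. Three decades later Rothvoss improved the error to $O(\log\OPT\cdot\log\log\OPT)$ \cite{r13}, and Hoberg and Rothvoss reduced it to $O(\log\OPT)$ \cite{hr}. These algorithms leave some items unpacked and then place them in a few new bins, which is cheap because their total size is small. Covering has no such repair step. A shortage of a thousand tiny items may spoil a thousand bins, and the large items of one sacrificed bin cannot be cut up to make it good.

In this paper we show that the logarithmic guarantee nevertheless holds for covering. Our first contribution is a deterministic polynomial-time algorithm which covers at least
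\[
\LP-40\log_2(\OPT+1)-114
\]
bins, where $\LP\geq\OPT$ is the value of the configuration linear program. To our knowledge, no logarithmic bound was previously known, either for an algorithm or for the integrality gap. We have not tried to optimize the constants.

Our second contribution is the reduction behind this result. A partly filled bin matters to the remaining items only through one number, its total size. We may therefore treat it as an item in its own right, to be exchanged for any other collection of items of suitable size. Introducing one such auxiliary item for each partial sum in a fractional solution produces a problem in which every bin receives exactly three objects. Each failure in rounding that problem costs at most one covered bin, or two additional packed bins, regardless of the sizes involved. It follows that instances with three items per bin already account for the worst integrality gaps of both problems. In particular, an $o(\log n)$ gap for $3$-partition would give an $o(\log n)$ gap for all of bin packing and bin covering. The reduction also gives a short new proof of a logarithmic bound for packing.

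Our work draws on several lines of research. Assmann, Johnson, Kleitman, and Leung gave constant-factor algorithms for bin covering \cite{ajkl}. Csirik, Johnson, and Kenyon found an asymptotic approximation scheme \cite{cjk}, and Jansen and Solis-Oba found a fully polynomial one \cite{js}. The additive term of the latter is polynomial in the inverse of the accuracy, so it yields a loss which is a power of $\OPT$. The integrality gap has also been studied under the name of the skiving stock problem; see Martinovic and Scheithauer \cite{ms}. For packing with general bin costs, Eisenbrand, Kakimura, Rothvoss, and Sanit\`a proved an $O(\log^3 n)$ gap \cite{ekrs}, and for packing with rejection Rothvoss proved a gap of $O(\log^2\OPT)$ \cite{r12}. We obtain $O(\log n)$ for both.

A second line concerns Budish's ordinal maximin shares \cite{budish}, a covering problem in which different agents assign different sizes to the items. A recent preprint shows that $\Omega(\log^* n)$ of $n$ agents may have to fall short of their maximin share, and reports an upper bound of $O(\log^2 n)$ \cite{copies}. We obtain a logarithmic bound when the number of distinct valuations is bounded. Our method does not give such a bound for arbitrary valuations.

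The ideas closest to our reduction are the gluing of items in \cite{r13}, the containers in \cite{hr}, and the auxiliary pairs which Garey and Johnson use to reduce $4$-partition to $3$-partition \cite{gj}. Building a configuration one item at a time is also the basis of Dyckhoff's formulation of the cutting stock problem \cite{dyck}. Our rounding of triples is not new. It is Bohus's argument for the discrepancy of permutations \cite{bohus}, applied as in the work of Eisenbrand, P\'alv\"olgyi, and Rothvoss \cite{epr}, and a logarithmic bound for $3$-partition already follows from \cite{kk}. What we add is that the general problems reduce to this case with no loss depending on the item sizes.

Section \ref{sec:basic} defines the problems and collects some elementary facts about fractional solutions. Section \ref{sec:triples} introduces triple systems, proves the reduction, and compares the integrality gaps. Section \ref{sec:comp} presents the covering algorithm and its consequences. We end with some remaining questions.

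\section{Basic Theory of Fractional Coverings and Packings}
\label{sec:basic}

Throughout, there are $n$ items with sizes $s_1,\ldots,s_n>0$. A \textbf{configuration} is a multiset of items, written as a vector $P$ of nonnegative integers. We put $|P|=\sum_iP_i$ and $s(P)=\sum_iP_is_i$. Allowing an item to be repeated weakens the linear programs below, so it only strengthens our upper bounds on their gaps. In computational statements all data are rational.

\begin{definition}
Suppose that every $s_i\leq1$. The \textbf{bin covering} problem asks for the largest number $\OPT$ of disjoint sets of items, each of total size at least one. Its \textbf{configuration linear program} is
\begin{equation}
\label{eq:lp}
\LP=\max\Big\{\sum_{P:\,s(P)\geq1}x_P\ :\ \sum_Px_PP_i\leq1\text{ for all }i,\ x\geq0\Big\}.
\end{equation}
The \textbf{bin packing} problem asks for the smallest number $\OPT'$ of sets of total size at most one which contain all the items. Its linear program, with value $\LP'$, minimizes $\sum_Px_P$ over nonnegative weights on configurations with $s(P)\leq1$, subject to $\sum_Px_PP_i\geq1$ for all $i$. A packing instance with all sizes in $(1/4,1/2)$ is a \textbf{$3$-partition} instance.
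\end{definition}

Only the finitely many minimal configurations matter in \eqref{eq:lp}, so the maximum is attained. In covering, an item larger than one can be given size one without changing the problem.

\begin{example}
\label{ex:run}
Take one item of size $1/2$, two of size $1/3$, and six of size $1/7$. The configurations consisting of two halves, three thirds, and seven sevenths can be given total weights $1/2$, $2/3$, and $6/7$, so $\LP=85/42>2$. In units of $1/42$, two covered bins would have to contain $42$ and $43$. The bin containing the item of size $21$ has an odd total, so its other items would sum to $22$. No combination of $14$'s and $6$'s does so, and therefore $\OPT=1$.
\end{example}

It is convenient to prove the main results for a fixed list of bins of arbitrary sizes.

\begin{definition}
Let $m\geq1$ bins have sizes $b_1,\ldots,b_m>0$. A pair $(P,j)$ is \textbf{admissible} for covering if $s(P)\geq b_j$, and for packing if $s(P)\leq b_j$. A \textbf{fractional covering} or \textbf{fractional packing} of \textbf{length} $\ell$ is a family of weights $x_{P,j}\geq0$ on admissible pairs with $|P|\leq\ell$ such that
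\begin{equation}
\label{eq:frac}
\sum_Px_{P,j}=1\text{ for all }j,\qquad\sum_{P,j}x_{P,j}P_i=1\text{ for all }i.
\end{equation}
\end{definition}

There are $n+m$ equations in \eqref{eq:frac}. By Carath\'eodory's theorem we may always assume that at most $n+m$ weights are nonzero, and such a solution can be found from any given one in polynomial time. The next lemma puts solutions of the linear programs into this form.

\begin{lemma}
\label{lem:norm}
\mbox{}
\begin{itemize}
\item[(a)] Suppose weights on pairs admissible for covering, with $|P|\leq\ell$, satisfy \eqref{eq:frac} except that the item equations hold only with ``$\leq$''. Then there is a fractional covering of length $\ell+n$.
\item[(b)] Restricting \eqref{eq:lp} to configurations with $|P|\leq n$ lowers its value by at most one. A solution of the restricted program of value at least an integer $m\geq1$ gives a fractional covering of $m$ unit bins of length $2n$.
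\item[(c)] There is a fractional packing of $\lceil\LP'\rceil+1$ unit bins of length $n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $u_i\leq1$ be the total use of item $i$. Draw $\theta$ uniformly from $[0,1)$, and add to the configuration in the first bin one copy of each item with $u_i\leq\theta$. Averaging over $\theta$ raises the use of every item to one. This multiplies the number of nonzero weights by at most $n+1$.

(b) Every feasible $x$ satisfies $\sum_Px_P|P|\leq n$, so the configurations with $|P|>n$ have total weight less than one. For the second claim, scale the solution to value $m$, put $x_{P,j}=x_P/m$, and apply (a).

(c) By deleting items from configurations, we may assume that an optimal solution uses each item exactly once. Then $\sum_Px_P|P|=n$. Split each $P$ into $\lceil|P|/n\rceil$ configurations of at most $n$ items, each with weight $x_P$. The total weight grows by at most one. Add weight on the empty configuration to reach the required number of bins, and divide the weights equally among them.
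\end{proof}

We will also need a standard way of exchanging objects for larger or smaller ones.

\begin{lemma}
\label{lem:transport}
Consider two finite lists of objects with real sizes, carrying nonnegative masses $\alpha_u$ and $\beta_v$ respectively. Suppose that for every $\tau$, the objects of size at least $\tau$ have no more $\alpha$-mass than $\beta$-mass. Then there are $t_{uv}\geq0$ with $\sum_vt_{uv}=\alpha_u$ and $\sum_ut_{uv}\leq\beta_v$, such that $t_{uv}>0$ only if $v$ is at least as large as $u$.
\end{lemma}

\begin{proof}
Treat the objects $u$ in decreasing order of size, and always send their mass to the largest $v$ which still has room. By the hypothesis for $\tau$ equal to the size of $u$, no smaller $v$ is ever needed.
\end{proof}

\section{Triple Systems}
\label{sec:triples}

In this section we isolate a problem with three objects per bin. We show in Subsection \ref{sub:red} that covering and packing reduce to it, and in Subsection \ref{sub:round} that it can be rounded with logarithmic loss. Subsection \ref{sub:equiv} gives reductions in the other direction.

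\begin{definition}
A \textbf{triple system} consists of $2K$ \textbf{pieces} and $K$ \textbf{holders}, each with a real size, possibly negative. A triple of two pieces and a holder is \textbf{valid} if the sizes of the pieces sum to at most the size of the holder.

The system is \textbf{fractionally perfect} if there are nonnegative weights on valid triples which use every piece and every holder exactly once. Here a triple may contain the same piece twice, in which case both occurrences count.

A \textbf{matching} is a set of valid triples in which no piece or holder occurs more than once. We write $\delta(K)$ for the least integer such that every fractionally perfect system with at most $K$ holders has a matching which misses at most $\delta(K)$ holders.
\end{definition}

\subsection{Reduction to triples}
\label{sub:red}

\begin{theorem}
\label{thm:red}
From a fractional covering or packing of length $\ell$ one can construct a fractionally perfect triple system with at most $m+(n+m)\ell$ holders and the following property. Any matching which misses $d$ holders yields
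\begin{itemize}
\item[(a)] in the covering case, an assignment of items which covers all but at most $d$ bins;
\item[(b)] in the packing case, a packing of all items into the given bins and at most $2d$ additional bins of size $\max_jb_j$.
\end{itemize}
Both steps take time polynomial in $n$, $m$, $\ell$, and the encoding length of the data.
\end{theorem}

\begin{proof}
Assume that at most $n+m$ weights are nonzero. For each pair $(P,j)$ of positive weight, list the items of $P$ with repetitions as $i_1,\ldots,i_r$. Create $r$ new objects $L_1,\ldots,L_r$, called \textbf{links}, where $L_k$ has size $s_{i_1}+\cdots+s_{i_k}$. Different pairs receive different links. The total number $\Lambda$ of links is at most $(n+m)\ell$.

Each link serves both as a piece and as a holder. The holders are the bins and the links, so $K=m+\Lambda$. The pieces are the items, the links, and $Z=2K-n-\Lambda$ \textbf{blanks} of size zero. We will see shortly that $Z\geq0$. In the covering case we negate all sizes to form the system. We continue to speak of the original sizes, so in that case a triple is valid when the pieces sum to \emph{at least} the holder.

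Write $\ast$ for a blank and put $L_0=\ast$. For each pair $(P,j)$ of weight $x=x_{P,j}\in(0,1]$, use the following triples, with the holder listed last:
\[
\begin{array}{lll}
(L_{k-1},\,i_k;\ L_k)&\text{with weight }x,&k=1,\ldots,r,\\
(L_r,\,\ast;\ \text{bin }j)&\text{with weight }x,&\\
(L_k,\,\ast;\ L_k)&\text{with weight }1-x,&k=1,\ldots,r.
\end{array}
\]
The first and third kinds are valid with equality. The second is valid because $(P,j)$ is admissible.

Each link is used with total weight $x+(1-x)=1$ as a holder, and likewise as a piece. Each bin and each item is used exactly once by \eqref{eq:frac}. The total weight of all triples is therefore $K$, and the occurrences of $\ast$ have total weight $2K-n-\Lambda=Z$. Thus $Z\geq0$. Replacing each occurrence of $\ast$ by a uniformly random blank shows that the system is fractionally perfect.

Now take a matching which misses $d$ holders, and hence $2d$ pieces. Form a directed graph whose vertices are the items, blanks, links, and bins, with each link appearing as a single vertex. Draw an arc from each matched piece to its holder. Every vertex has at most one outgoing arc, and bins have none. A matched holder has two incoming arcs, and all other vertices have none.

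If a vertex $v$ has no outgoing arc, the vertices with a directed path to $v$ form a tree rooted at $v$. Trees with different roots are disjoint.

(a) Assign to each bin the items in its tree. At most $d$ of these trees contain an unmatched holder. In any other tree, the leaves are items and blanks, and each internal vertex is at most as large as its two children together. By induction from the leaves, the items in the tree have total size at least that of the root. So that bin is covered.

(b) All sizes are nonnegative, so sizes never decrease along an arc. In particular, all vertices of a directed cycle have the same size.

We claim that the path starting at an item never reaches a cycle. The item itself has no incoming arc, so it is not on one. If the path first met a cycle at $v$, then $v$ would hold its predecessor on the cycle, which has the same size as $v$. It would also hold its predecessor on the path, which has positive size. This contradicts validity.

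Every item therefore belongs to a tree whose root is a bin or one of the $2d$ unmatched pieces. By induction from the leaves, the items in a tree have total size at most that of its root. Every item and every link has size at most $\max_jb_j$, because it comes from an admissible pair. Thus the items in each tree not rooted at a bin fit in one additional bin.
\end{proof}

\begin{excont}
Suppose a configuration of three thirds has weight $x$ in some bin. Its links have sizes $1/3$, $2/3$, and $1$. With weight $x$ they assemble the configuration one item at a time and pass it to the bin. With weight $1-x$ each link holds itself and does nothing. A matching need not respect this intended use. For instance, it may supply the link of size $2/3$ from the item of size $1/2$ and a link of size $2/7$ created for another configuration. The decoded bin then mixes items which never appeared together in the fractional solution.
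\end{excont}

\subsection{Rounding a triple system}
\label{sub:round}

The following bound is the argument of \cite{bohus,epr} adapted to our notation. We include the proof to keep the paper self-contained.

\begin{theorem}
\label{thm:round}
We have $\delta(K)\leq10\log_2(6K)$. Given the weights of a fractionally perfect system, a matching which achieves this bound can be found in deterministic polynomial time.
\end{theorem}

\begin{proof}
Number the pieces in increasing order of size and the holders in decreasing order. By Carath\'eodory's theorem, assume that at most $3K$ triples have positive weight. All weights lie in $[0,1]$, and their sum is $K$. We round them in stages.

Suppose that $N\geq1$ weights are currently strictly between $0$ and $1$. List the $2N$ occurrences of pieces in the corresponding triples, ordered by piece number. In a second list, order the $N$ occurrences of holders by holder number. Starting from the front, cut each list into groups of six, leaving at most five occurrences at the end. There are at most $N/2$ groups in all.

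Let the $N$ weights vary in $[0,1]$, subject to keeping the total weight of the occurrences in each group unchanged. Move to a vertex of this polytope which maximizes the sum of the weights. At most $N/2$ weights remain fractional, and the sum does not decrease.

An initial segment of either list consists of complete groups and at most five further occurrences. So for every $t$, the total use of the first $t$ pieces increases by at most five, and the same holds for holders.

After at most $\lfloor\log_2(3K)\rfloor+1$ stages all weights are integral. Put $E=5(\lfloor\log_2(3K)\rfloor+1)$. We have selected at least $K$ valid triples. For every $t$, they contain at most $t+E$ occurrences of the first $t$ pieces, and at most $t+E$ occurrences of the first $t$ holders.

List the occurrences of pieces in the selected triples, again by piece number. The $r$th occurrence is of a piece numbered at least $r-E$. For each $r>E$, replace it by piece $r-E$, which is no larger. In the same way, for $r>E$ replace the $r$th occurrence of a holder by holder $r-E$, which is no smaller.

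Discard every triple containing one of the first $E$ occurrences in either list. The remaining triples are valid and have no repeated object, and there are at least $K-2E$ of them.

Each stage solves one linear program whose matrix has entries in $\{0,1,2\}$. The common denominator of the weights is multiplied by one subdeterminant per stage, so all numbers have polynomial length.
\end{proof}

Combining the last two theorems gives a rounding result for bins of arbitrary sizes.

\begin{corollary}
\label{cor:main}
Let $K=m+(n+m)\ell$.
\begin{itemize}
\item[(a)] If there is a fractional covering of length $\ell$, then all but at most $10\log_2(6K)$ bins can be covered.
\item[(b)] If there is a fractional packing of length $\ell$, then the items can be packed using at most $20\log_2(6K)$ additional bins of the largest size.
\end{itemize}
\end{corollary}

Together with Lemma \ref{lem:norm}(c), part (b) recovers the bound $\OPT'\leq\LP'+O(\log n)$, which is due to Hoberg and Rothvoss \cite{hr}.

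\subsection{Equivalence of the integrality gaps}
\label{sub:equiv}

Let $\gamma_{\mathrm{cov}}(n)$ and $\gamma_{\mathrm{pack}}(n)$ be the suprema of $\LP-\OPT$ and $\OPT'-\LP'$ over instances with at most $n$ items. Let $\gamma_3(n)$ be the second supremum restricted to $3$-partition instances. The next theorem does not use Theorem \ref{thm:round}, so it applies to any future improvement as well.

\begin{theorem}
\label{thm:equiv}
For all positive integers $n$ and $K$,
\begin{align*}
\gamma_{\mathrm{cov}}(n)&\leq\delta(5n^2)+2,&\delta(K)&\leq12\,\gamma_{\mathrm{cov}}(3K),\\
\gamma_3(n)\leq\gamma_{\mathrm{pack}}(n)&\leq2\,\delta(5n^2)+2,&\delta(K)&\leq6\,\gamma_3(3K).
\end{align*}
Consequently, if one of the three gaps is bounded, or is $o(\log n)$, or is $O((\log n)^a)$ for some $a>0$, then so are the other two.
\end{theorem}

\begin{proof}
We begin with the inequalities on the left. For covering we may assume $\LP\geq2$. Lemma \ref{lem:norm}(b) gives a fractional covering of length $2n$ with $m=\lfloor\LP\rfloor-1\leq n$ bins. For packing, Lemma \ref{lem:norm}(c) gives a fractional packing of length $n$ with $m\leq\min(\LP'+2,\,n+1)$ bins. In both cases $m+(n+m)\ell\leq5n^2$, and Theorem \ref{thm:red} applies.

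For the inequalities on the right, take a fractionally perfect system with $K$ holders, scaled so that all sizes lie in $[-1,1]$.

First make a packing instance by turning each piece of size $a$ and each holder of size $c$ into items of sizes
\[
\frac13-\frac1{50}+\frac a{100}\qquad\text{and}\qquad\frac13+\frac1{25}-\frac c{100}.
\]
These lie in $(1/4,1/2)$. Two pieces and a holder fit in a bin exactly when they form a valid triple, so $\LP'\leq K$. Three objects including at least two holders never fit.

Let $g=\lfloor\gamma_3(3K)\rfloor$ and pack the objects into $K+g$ bins, some possibly empty. At most $3g$ bins have fewer than three objects, and these contain at most $6g$ holders. Every other holder is in a valid triple.

Next make a covering instance with the sizes
\[
\frac13+\frac1{50}-\frac a{100}\qquad\text{and}\qquad\frac13-\frac1{25}+\frac c{100},
\]
which also lie in $(1/4,1/2)$. Two pieces and a holder cover a bin exactly when they form a valid triple, so $\LP\geq K$. Three objects including at least two holders never cover a bin.

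Let $g=\lfloor\gamma_{\mathrm{cov}}(3K)\rfloor$, where we may assume $g<K$. Choose $K-g$ disjoint minimal covering sets. Each has three or four objects. If $f$ of them have four, then $3g-f\geq0$ objects are unused. Thus at most $4f+(3g-f)\leq12g$ holders lie outside valid triples.
\end{proof}

\section{Computation of Near-Optimal Coverings}
\label{sec:comp}

In this section we return to covering unit bins. We first reduce the number of items to a polynomial in $\OPT$, so that the loss no longer depends on $n$. We then give the algorithm and some applications.

\subsection{Reducing the number of items}

In bin packing one simply sets aside the items below a size threshold. In covering, even a tiny overshoot caused by such items may be impossible to compensate. We instead choose the small items by their position in the sorted list, as was done in \cite{cjk}, and reserve a few larger ones for corrections.

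Let $q=\lceil\sum_is_i\rceil$. Filling bins greedily puts less than two in each covered bin and leaves less than one. Therefore
\begin{equation}
\label{eq:q}
\LP\leq q\leq2\,\OPT+1.
\end{equation}

\begin{lemma}
\label{lem:small}
Given a covering instance $I$ with $q\geq2$, one can construct in polynomial time an instance $J$ with at most $2q^2$ items such that $\LP(J)\geq\LP(I)-1$. Every solution of $J$ can be converted in polynomial time to a solution of $I$ covering the same number of bins.
\end{lemma}

\begin{proof}
If $n\leq q^2$, take $J=I$. Otherwise sort the items in decreasing order of size. Divide the first $q^2$ items into $q$ consecutive blocks of $q$ items, and \emph{reserve} the last item of each block. Call the items after the first $q^2$ \emph{small}, and let $S$ be their total size. The instance $J$ consists of the unreserved items of the blocks, together with $q^2$ \emph{grains} of size $\rho=S/q^2$.

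Take an optimal solution of \eqref{eq:lp} for $I$ and multiply it by $1-1/q$. By \eqref{eq:q}, this lowers its value by at most one. Replace every occurrence of a reserved item by a uniformly random unreserved item of its block, which is no smaller. Each unreserved item is then used at most
\[
\Big(1-\frac1q\Big)\Big(1+\frac1{q-1}\Big)=1
\]
times.

In each configuration, replace the small items, of total size $\sigma$ say, by $\lceil\sigma/\rho\rceil$ uniformly random grains. The total use of grains is at most $(1-1/q)(q^2+q)<q^2$, so each grain is used at most once. This proves the bound on $\LP(J)$.

Now take a solution of $J$. It covers at most $q$ bins, since the total size of $J$ is at most that of $I$. Treat these bins in turn. If a bin has $g$ grains, remove them and insert unused small items one at a time. Stop when the next item would bring the inserted total above $g\rho$, or when none remain.

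In the first case the shortfall is less than the size of one small item. In the second case there is no shortfall, because no bin receives more than its grains were worth and all the grains together are worth $S$. Finally add one reserved item to each bin. It is at least as large as every small item, so the bin is covered.
\end{proof}

\subsection{The covering algorithm}

\begin{theorem}
\label{thm:alg}
The following deterministic algorithm runs in polynomial time and covers at least
\[
\LP-40\log_2(\OPT+1)-114
\]
bins. In particular, $\LP-\OPT\leq40\log_2(\OPT+1)+114$.
\end{theorem}

\begin{algorithm}
\label{alg:main}
If $q\leq1$, return the empty solution. Otherwise proceed as follows.
\begin{enumerate}
\item Construct the instance $J$ of Lemma \ref{lem:small}, and let $\nu\leq2q^2$ be its number of items.
\item Solve \eqref{eq:lp} for $J$, restricted to $|P|\leq\nu$, with additive error at most one. Let $m$ be the integer part of the value found. If $m=0$, return the empty solution.
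\item Form a fractional covering of $m$ bins by Lemma \ref{lem:norm}(b), and then the triple system of Theorem \ref{thm:red}.
\item Find a matching by Theorem \ref{thm:round}. Convert it to a solution of $J$, and then to a solution of the original instance.
\end{enumerate}
\end{algorithm}

\begin{proof}
The passage to $J$, the restriction on $|P|$, the approximate solution, and taking the integer part each lose at most one. Hence $m\geq\LP-4$. The triple system has at most $5\nu^2\leq20q^4$ holders, so the number of bins lost in step 4 is at most
\[
10\log_2(120q^4)\leq70+40\log_2q\leq110+40\log_2(\OPT+1),
\]
where the last inequality uses \eqref{eq:q}.

It remains to implement step 2. This is a standard use of multiplicative weights \cite{pst}, which we spell out. Let $z\leq\nu$ be the value of the restricted program. If no configuration is allowed then $z=0$, so assume $z>0$. Put $\epsilon=1/(3\nu)$.

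Given positive prices $y_i$, we can find in polynomial time an allowed configuration whose price is within a factor $1+\epsilon$ of the minimum. To do so, try each $y_i$ as the largest price $w$ in an optimal configuration. Discard dearer items and round the other prices up to multiples of $\epsilon w/\nu$. Dynamic programming then gives the largest size attainable with each number of items and each rounded price. Choose the cheapest entry of size at least one. For the correct $w$, the rounding adds at most $\epsilon w$ to an optimum which is at least $w$.

Start with all $y_i=1$, and repeat the following $R=\lceil\nu^3/\epsilon^2\rceil$ times: find such a configuration $P$, and multiply each $y_i$ by $1+\epsilon P_i/\nu$. Averaging over an optimal solution shows that the minimum price is at most $\sum_iy_i/z$. Each round therefore multiplies $\sum_iy_i$ by at most $\exp(\epsilon(1+\epsilon)/(\nu z))$.

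If item $i$ occurs $U_i$ times in all the chosen configurations, its final price is at least $(1+\epsilon)^{U_i/\nu}$. Thus
\[
U_i\ln(1+\epsilon)\leq\nu\ln\nu+\frac{R\epsilon(1+\epsilon)}z\leq\frac{R\epsilon(1+2\epsilon)}z,
\]
and so $U_i\leq(1+\epsilon)(1+2\epsilon)R/z$. Giving each chosen configuration weight $1/\max_iU_i$ produces a feasible solution of value at least $(1-3\epsilon)z\geq z-1$.
\end{proof}

\subsection{Applications}

The gap can also be bounded in terms of the number of different sizes, however many items there are of each.

\begin{corollary}
If a covering instance has $d$ distinct item sizes, then $\LP-\OPT\leq40\log_2d+114$.
\end{corollary}

\begin{proof}
Merging the constraints of items of equal size does not change $\LP$, since the use of a size can be spread evenly over its items. The merged program has an optimal solution with at most $d$ nonzero weights. Cover $\lfloor x_P\rfloor$ bins with each configuration $P$.

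The remaining items have a fractional solution of value $f=\sum_P(x_P-\lfloor x_P\rfloor)<d$. If they can cover $d$ bins, we are done. Otherwise Theorem \ref{thm:alg} shows that they cover at least $f-40\log_2d-114$.
\end{proof}

Next we allow the solution to choose which bins and items to use. Part (b) below includes packing with general bin costs and packing with rejection.

\begin{corollary}
\label{cor:cost}
Let $x$ be nonnegative weights on admissible pairs with $|P|\leq n$, such that $y_j=\sum_Px_{P,j}\leq1$ for all $j$ and $u_i=\sum_{P,j}x_{P,j}P_i\leq1$ for all $i$.
\begin{itemize}
\item[(a)] In the covering case, let bin $j$ have profit $p_j\geq0$. Then one can cover bins of total profit at least $\sum_jp_jy_j-O(\log(n+m))\max_jp_j$.
\item[(b)] In the packing case, let item $i$ have profit $p_i$ and bin $j$ have cost $c_j$. Then there are sets $A$ of items and $B$ of bins with
\[
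\sum_{i\in A}p_i-\sum_{j\in B}c_j\geq\sum_ip_iu_i-\sum_jc_jy_j,
\]
such that $A$ can be packed into $B$ and $O(\log(n+m))$ additional bins of size $\max_jb_j$.
\end{itemize}
\end{corollary}

\begin{proof}
Number the bins in decreasing order of size and draw $\theta$ uniformly from $[0,1)$. Put $j$ in $B$ when
\[
\lfloor\theta+y_1+\cdots+y_j\rfloor>\lfloor\theta+y_1+\cdots+y_{j-1}\rfloor.
\]
Bin $j$ is chosen with probability $y_j$. In every initial segment, the number of chosen bins differs from the sum of the $y_j$ by less than one. In case (b), choose $A$ from the $u_i$ in the same way. Fix $\theta$ so that the objective is at least its expectation.

(a) Remove the largest bin from $B$. If no bins remain, there is nothing to prove. Otherwise apply Lemma \ref{lem:transport} with unit masses on the remaining bins and with $\beta=y$. Give configuration $P$ weight $\sum_{j:\,y_j>0}t_{j'j}x_{P,j}/y_j$ in bin $j'$. These weights are admissible, fill each remaining bin once, and use each item at most once. Now apply Lemma \ref{lem:norm}(a) and Corollary \ref{cor:main}(a).

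(b) We may assume that $A$ is nonempty. Put its largest item in an additional bin of its own; it fits because its $u_i$ is positive. Apply Lemma \ref{lem:transport} with unit masses on the other items of $A$ and with $\beta=u$. In each configuration, replace every occurrence of an item $i$ by $i'$ with probability $t_{i'i}/u_i$, and delete it with the remaining probability.

Add one bin of the largest size to $B$, and apply Lemma \ref{lem:transport} with $\alpha=y$ and unit masses on this enlarged set. Move the configurations to these bins in the resulting proportions, and fill any unused weight with the empty configuration. The result is a fractional packing of length $n$, so Corollary \ref{cor:main}(b) applies.
\end{proof}

Finally we turn to the division of indivisible goods. An agent's \textbf{$1$-out-of-$N$ maximin share} is the largest $\mu$ such that the goods can be divided into $N$ bundles, each worth at least $\mu$ to her \cite{budish}. The proof below uses a picking sequence to separate the valuations, in the manner of Bouveret and Lema\^itre \cite{bl}.

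\begin{corollary}
Suppose that each of $r$ agents has one of $k$ nonnegative additive valuations. Let $h=\lceil40\log_2(r+1)\rceil+115$ and $N=r+kh$. Then some allocation gives every agent her $1$-out-of-$N$ maximin share.
\end{corollary}

\begin{proof}
Let $r_a$ agents have valuation $a$, and put $w_a=(r_a+h)/N$, so that $\sum_aw_a=1$. The $k$ groups take turns choosing their best remaining good. Give the $e$th turn of group $a$ the deadline $\lceil e/w_a\rceil$, and order the turns by deadline. At most $\sum_a\lfloor w_at\rfloor\leq t$ deadlines are at most $t$, so every deadline is met. Hence group $a$ receives at least $\lfloor w_at\rfloor$ of its $t$ best goods, for every $t$ up to the number of goods.

Fix a group with share $\mu>0$. Give a good of value $v$ the size $\min(v/\mu,1)$, and ignore goods of value zero. Weight each of the group's $N$ maximin bundles by $w_a$. This is a fractional solution of value $r_a+h$ which uses each good $w_a$ times.

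Add one fictitious item of size one to the goods which the group received. By Lemma \ref{lem:transport}, we can replace the goods in the fractional solution by items of this set which are no smaller, using each at most once. Thus this set has $\LP\geq r_a+h$.

If it had $\OPT\leq r_a$, Theorem \ref{thm:alg} would give $h\leq40\log_2(r+1)+114$, which is false. So it covers $r_a+1$ bins, and at least $r_a$ of them avoid the fictitious item. Each of these is worth at least $\mu$ to the group.
\end{proof}

\section{Conclusions}

We have shown that bin covering can be solved in polynomial time with an additive loss of $O(\log\OPT)$. The argument treats partial sums as items, which reduces both covering and packing to a problem with three objects per bin.

We have not determined the true order of the integrality gap. By Theorem \ref{thm:equiv}, it is enough to do so for $3$-partition, and polylogarithmic upper or lower bounds for any of the three problems transfer to the others. The discrepancy of three permutations can be logarithmic \cite{nnn}, so a general improvement of the discrepancy bound used in Theorem \ref{thm:round} is not available. Further progress would presumably use valid triples outside the support of the fractional solution.

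The reduction relies on a single ordering of partial bundles by size. With many valuations, each one orders the bundles differently and incurs its own rounding loss. We leave open whether the construction can be modified so that these losses are shared.

\end{document}
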